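\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathcal{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Gh}{\mathbb{G}_h}
\newcommand{\Sh}{\mathbb{S}_h}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the vanishing line theorem for Lubin--Tate spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

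\begin{abstract}
Duan, Li, and Shi proved that at the prime 2, the $RO(G)$-graded homotopy fixed point spectral sequence of a finite subgroup $G \subset \Gh$ acting on $E_h$ has a strong horizontal vanishing line at an explicit filtration $N_{h,G}$. We give a short proof with the same bound. We show that $E_h$ is an equivariant retract of $E_h \wedge X$, for a free $G$-complex $X$ made from copies of $\CP^{2^h}/\RP^{2^h}$, and we read off $N_{h,G}$ from the dimension and connectivity of $X$.

The proof uses neither Real bordism nor the slice and Tate spectral sequences. It also does not assume the Hahn--Shi Real orientation of $E_h$, which we reprove in a page: a differential obstructing it would be an infinitesimal automorphism of the universal deformation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and main theorem}

Let $\Gamma$ be a formal group law of height $h \geq 1$ over a finite field $k$ of characteristic 2, and let $E_h$ be its Lubin--Tate spectrum. The Morava stabilizer group $\Gh = \Aut(k,\Gamma)$ acts on $E_h$. We write $\Sh = \Aut_k(\Gamma)$ for the subgroup that acts trivially on $k$. For finite $G \subset \Gh$, the spectra $E_h^{hG}$ generalize real $K$-theory and serve to approximate the $K(h)$-local sphere $E_h^{h\Gh}$ \cite{DH}. Their homotopy groups are computed by the spectral sequence
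\[\E_2^{s,t} = H^s(G; \pi_t E_h) \Longrightarrow \pi_{t-s} E_h^{hG}.\]
Its $RO(G)$-graded version consists of the analogous spectral sequences for $S^{-V} \wedge E_h$, for all $V \in RO(G)$.

Such a spectral sequence has a \textit{strong horizontal vanishing line of filtration $N$} if $d_r = 0$ for all $r > N$ and $\E_{N+1}^{s,*} = 0$ for all $s \geq N$. The nilpotence theorem implies that some $N$ exists \cite[Section~5]{DH}. Duan, Li, and Shi \cite{DLS} found an explicit one. Their bound has since been used to force differentials \cite{DKLLW} and to determine periodicities of $E_h^{hG}$ \cite{Periodicity}.

\begin{defn}\label{def:N}
Let $G \subset \Gh$ be a finite subgroup, and let $H$ be a 2-Sylow subgroup of $K = G \cap \Sh$. Set
\[N_{h,G} := |H| \cdot (2^h-1) + 1.\]
\end{defn}

This equals $2^{h+n}-2^n+1$ for $H = C_{2^n}$ and $2^{h+3}-7$ for $H = Q_8$, so it is the number defined in \cite{DLS}. The purpose of this paper is to give a simpler proof of their main theorem.

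\begin{thmx}[Duan--Li--Shi]\label{thm:A}
Let $h \geq 1$ and let $G \subset \Gh$ be finite. The $RO(G)$-graded homotopy fixed point spectral sequence for $E_h$ has a strong horizontal vanishing line of filtration $N_{h,G}$.
\end{thmx}

The only earlier proof that we know is the original one. It starts from the slice theorem and the slice differentials theorem of Hill, Hopkins, and Ravenel \cite{HHR}. It moves a differential from the slice spectral sequence to the Tate spectral sequence by two $RO(G)$-graded comparison theorems, applies a norm structure on that spectral sequence, and maps to $E_h$ by the orientation of Hahn and Shi \cite{HS}. A base change theorem then accounts for the Galois group.

We use none of these results. Our input about $E_h$ is the Lubin--Tate theorem and the Goerss--Hopkins--Miller theorem, and we work throughout with spectra with a group action rather than genuine $G$-spectra.

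\subsection{Main results and outline of the paper}

Section~\ref{sec:prelim} states the standard facts that we need. In Section~\ref{sec:coordinate}, we consider the central subgroup $C_2 \subset \Sh$ generated by $[-1]_\Gamma$, and let it act on $\CP^\infty$ by complex conjugation.

\begin{thmx}[Theorem~\ref{thm:coordinate}]\label{thm:B}
A coordinate $y \in \widetilde{E}_h^0(\CP^\infty)$ is represented by a $C_2$-equivariant map $\CP^\infty \to E_h$.
\end{thmx}

This statement is due to Hahn and Shi \cite{HS}, who construct a second model of $E_h$ from Thom spectra with involution and compare the two actions. Our proof is different. The first differential on $E_h^0(\CP^\infty)$ is a derivation compatible with the group law, and the uniqueness in the Lubin--Tate theorem forces it to vanish. The same uniqueness is what kills the obstruction groups in the Hopkins--Miller theorem \cite{Rezk}.

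In Sections~\ref{sec:central} and~\ref{sec:norm}, we construct a retraction. The bound will come from the following invariant.

\begin{defn}\label{def:width}
A \textit{free $G$-complex} is a finite based $G$-CW complex $X$ on which $G$ acts freely away from the base point. It has \textit{width at most $w$} if there is an integer $a$ such that $\widetilde{H}_i(X;\mathbb{Z}) = 0$ for $i < a$ and $\dim X \leq a+w$.
\end{defn}

\begin{thmx}[Theorem~\ref{thm:retract}]\label{thm:C}
There is a free $G$-complex $X$ of width at most $N_{h,G}-1$ such that $E_h$ is a retract of $E_h \wedge X$ as a $G$-equivariant $E_h$-module.
\end{thmx}

For $G = C_2$, the complex is $\CP^{2^h}/\RP^{2^h}$. The squaring map of $\CP^{2^h}$ factors through this quotient, and it detects the coefficient of $y^{2^h}$ in the 2-series, which is a unit. This quotient is a Thom space over the quadric $\sum z_i^2 = 0$. The link between such quadrics and $v_h$ comes from the work of Rost and Voevodsky, and it was studied in Real cobordism by Hu and Kriz \cite{HK}.

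For general $G$, we take a norm from $C_2$ to $H$ and a transfer from $H$ to $G$. This plan is taken from \cite{DLS}, where the norm is applied to a differential. We apply it to a retraction of modules, much as \cite[Section~2]{Periodicity} applies it to an equivalence of modules.

In Section~\ref{sec:vanishing}, we deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:C} by counting dimensions. This step is an instance of the relation between exponents and vanishing lines developed by Mathew, Naumann, and Noel \cite{MNN}, and we include its proof. It gives the same line for every $G$-equivariant $E_h$-module.

\subsection{Open questions and further directions}

We do not treat the results of \cite{DLS} on modules over norms of Real bordism, or the later improvement of the bound by 2 for $Q_8$ in \cite{DKLLW}. The problem of finding a bound at odd primes, raised in \cite{DLS}, suggests the following question.

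\begin{quest}
Let $p$ be odd and $C_p \subset \Sh$. What is the least width of a free $C_p$-complex $T$ such that $E_h$ is an equivariant module retract of $E_h \wedge T$?
\end{quest}

\section{Preliminaries}\label{sec:prelim}

From now on we write $E = E_h$.

\subsection*{Lubin--Tate theory}
By the Goerss--Hopkins--Miller theorem \cite[Section~7]{GH}, $E$ is an $\mathbb{E}_\infty$-ring on which $\Gh$ acts by $\mathbb{E}_\infty$-maps. We have $E_* = E_0[u^{\pm 1}]$ with $|u|=2$, where $E_0$ is a complete Noetherian local ring with maximal ideal $\m$ and residue field $k$. There is a coordinate $y \in \widetilde{E}^0(\CP^\infty)$, so that
\[E^*\big((\CP^\infty)^n\big) = E^*\ps{y_1, \ldots, y_n},\]
whose formal group law $\tG$ is a universal deformation of $\Gamma$. An element of $\Gh$ acts on $(E_0, \tG)$ by its unique lift. In particular, $\tau = [-1]_\Gamma$ fixes $E_0$ and sends $y$ to $[-1]_{\tG}(y)$.

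We need the uniqueness half of the universal property.

\begin{thm}[{Lubin--Tate \cite[Theorem~3.1]{LT}}]\label{thm:LT}
Let $A$ be a complete Noetherian local ring with residue field $k$, and let $\varphi, \psi\colon E_0 \to A$ be local homomorphisms inducing the identity of $k$. If $f\colon \varphi\tG \to \psi\tG$ is an isomorphism of formal group laws with $f(y) \equiv y$ modulo the maximal ideal of $A$, then $\varphi = \psi$ and $f(y) = y$.
\end{thm}

The endomorphism ring of $\Gamma$ has no zero divisors, since a composite of nonzero power series over $k$ without constant terms is nonzero. So $g^2 = 1$ implies $g = \pm 1$, and $\tau$ is the only element of order 2 in $\Sh$. Hence every nontrivial finite 2-subgroup of $\Sh$ contains the central subgroup $C_2 = \{1,\tau\}$.

\subsection*{Equivariant modules}
A \textit{$G$-spectrum} will mean a functor from $BG$ to the $\infty$-category of spectra. Thus a $G$-map is an equivalence if its underlying map is. We identify based $G$-spaces with their suspension spectra. For finite $G \subset \Gh$, an \textit{$(E,G)$-module} is a module over $E$ in $G$-spectra.

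An endomorphism of the $(E,G)$-module $E$ is, nonequivariantly, multiplication by an element of $E_0$. We call this element its \textit{degree}. An endomorphism whose degree is a unit is an equivalence. If such an endomorphism factors through $M$, then $E$ is a retract of $M$.

For $L \subset H$, the norm $N_L^H$ is the smash product indexed by $H/L$ \cite[Section~2.2.3]{HHR}. It is a symmetric monoidal functor from $L$-spectra to $H$-spectra, and it agrees with the indexed smash product on based spaces. If $H \subset \Gh$ is finite, multiplication gives an equivariant $\mathbb{E}_\infty$-map $N_L^H E \to E$, which is $g$ on the factor indexed by $gL$. We obtain a functor
\begin{equation}\label{eq:norm}
M \longmapsto E \wedge_{N_L^H E} N_L^H M
\end{equation}
from $(E,L)$-modules to $(E,H)$-modules. It takes $E$ to $E$ and $E \wedge T$ to $E \wedge N_L^H T$. It takes an endomorphism of $E$ of degree $z$ to one of degree $\prod_{gL \in H/L} g(z)$.

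\subsection*{The homotopy fixed point spectral sequence}
Let $W_s = EG_+/EG^{(s-1)}_+$ be the quotient of $EG_+$ by its $(s-1)$-skeleton, so that $W_s = EG_+$ for $s \leq 0$. For a $G$-spectrum $M$, put $D^s = \pi_* F(W_s, M)^{hG}$. The skeletal filtration gives an exact couple
\[\cdots \longrightarrow D^{s+1} \xrightarrow{\ \alpha\ } D^s \xrightarrow{\ \beta\ } \E_1^s \xrightarrow{\ \gamma\ } D^{s+1} \longrightarrow \cdots,\]
whose spectral sequence has $\E_2^{s,t} = H^s(G; \pi_t M)$ and
\begin{equation}\label{eq:Er}
\E_r^s = \frac{\gamma^{-1}\big(\im(\alpha^{r-1}\colon D^{s+r} \to D^{s+1})\big)}{\beta\big(\ker(\alpha^{r-1}\colon D^s \to D^{s-r+1})\big)}.
\end{equation}
From $\E_2$ on, it agrees with the spectral sequence of the Postnikov tower of $M$ \cite[Appendix~B]{GM}. That is the one used in \cite{DLS}, because the underlying tower of the slice tower is the Postnikov tower. It is multiplicative when $M$ is a ring in $G$-spectra.

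The spectral sequence converges conditionally. Let $Z_r^{s,t} \subset \E_2^{s,t}$ consist of the classes on which $d_2, \ldots, d_{r-1}$ vanish. By \cite[Theorem~7.1]{Boardman}, the convergence is strong if $\lim^1_r Z_r^{s,t} = 0$ for all $s$ and $t$. In that case every permanent cycle in $\E_2^{0,0}$ lifts to $\pi_0 M^{hG}$.

\section{An equivariant coordinate}\label{sec:coordinate}

Let $P = \CP^\infty$ be the projective space of the polynomial ring $\mathbb{C}[x]$, based at $[1]$, with $C_2$ acting by complex conjugation. Multiplication of polynomials is an equivariant map $\mu\colon P \times P \to P$, and $\mu^* y = \tG(y_1,y_2)$.

\begin{thm}\label{thm:coordinate}
There is a map of $C_2$-spectra $\bar{y}\colon P \to E$ whose underlying class is $y$.
\end{thm}

For $n = 0, 1, 2$, let $\E_r(n)$ be the homotopy fixed point spectral sequence of the ring $F(P^n_+, E)$, where $C_2$ acts on both $P^n$ and $E$. Put $R_n = E_0\ps{y_1, \ldots, y_n}$.

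Conjugation inverts line bundles, so it sends $y$ to $[-1]_{\tG}(y)$. The action of $\tau$ on $E$ does the same and fixes $E_0$. The combined action therefore fixes each $y_i$, and $C_2$ acts on $\pi_t F(P^n_+,E) = E_t\ps{y_1, \ldots, y_n}$ through the coefficients. Consequently the following holds for $r = 2$:
\begin{equation}\label{eq:kunneth}
\begin{gathered}
\E_r^{0,0}(n) = R_n, \qquad \E_r^{s,t}(n) = \E_r^{s,t}(0)\ps{y_1, \ldots, y_n} \text{ as $R_n$-modules,}\\
\text{and each $\E_r^{s,t}(0)$ is a finitely generated $E_0$-module.}
\end{gathered}
\end{equation}
Here the constant series are the classes pulled back from a point.

\begin{lem}\label{lem:rigidity}
For all $r \geq 2$ and $n \leq 2$, statement \eqref{eq:kunneth} holds. The differential $d_r$ vanishes on $R_n$, is $R_n$-linear, and acts on power series coefficientwise.
\end{lem}

\begin{proof}
Assume \eqref{eq:kunneth} for some $r$. It suffices to show that $d_r(R_n) = 0$. Indeed, $d_r$ is then $R_n$-linear by the Leibniz rule. So it preserves the filtration by powers of $(y_1, \ldots, y_n)$ and acts coefficientwise, which gives \eqref{eq:kunneth} for $r+1$.

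Let $J = \E_r^{r,r-1}(0)$, and let $A = E_0 \oplus J$ be the square-zero extension of $E_0$ by $J$. Since $J$ is finitely generated, $A$ is a complete Noetherian local ring with residue field $k$. By the Leibniz rule,
\[\Phi_n\colon R_n \longrightarrow A\ps{y_1, \ldots, y_n}, \qquad \Phi_n(g) = g + d_r(g),\]
is a ring homomorphism. Put $\psi = \Phi_0\colon E_0 \to A$ and $f(y) = \Phi_1(y) \in A\ps{y}$.

The maps $\Phi_n$ are natural for based equivariant maps between the spaces $P^n$. Such a map acts on power series by substitution, since it is multiplicative, fixes the constants, and preserves the ideal generated by the variables. Naturality for the base point gives $f(0) = 0$. Naturality for the projections shows that $\Phi_n$ restricts to $\psi$ on $E_0$ and sends $y_i$ to $f(y_i)$. In particular, $\Phi_n$ is continuous for the $(y_1,\ldots,y_n)$-adic topology, so it is determined by these values. Naturality for $\mu$ now gives
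\[f\big(\tG(y_1,y_2)\big) = \mu^*\Phi_1(y) = \Phi_2\big(\tG(y_1,y_2)\big) = (\psi\tG)\big(f(y_1), f(y_2)\big).\]

Thus $f$ is a homomorphism from $\tG$ to $\psi\tG$ over $A$. Modulo $J$, the map $\psi$ is the identity and $f(y) = y$. In particular, $f$ is an isomorphism. By Theorem~\ref{thm:LT}, $\psi$ is the inclusion of $E_0$ and $f(y) = y$. Hence $\Phi_n$ is the inclusion of $R_n$, which says that $d_r(R_n) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinate}]
By Lemma~\ref{lem:rigidity}, $y$ is a permanent cycle in $\E_r(1)$, so it remains to check convergence. The lemma also shows that $Z_r^{s,t}(1) = Z_r^{s,t}(0)\ps{y}$, and that $Z_r^{s,t}(0)$ is a submodule of the finitely generated $E_0$-module $\E_2^{s,t}(0)$. Since $k$ is finite, finitely generated $E_0$-modules are compact in the $\m$-adic topology. The groups $Z_r^{s,t}(1)$, with the product topology, therefore form a decreasing sequence of compact Hausdorff groups, and their $\lim^1$ vanishes.

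It follows that $y$ lifts to a map of $C_2$-spectra $P_+ \to E$. We take $\bar{y}$ to be its restriction to the summand $P$ in the stable splitting $P_+ \simeq P \vee S^0$.
\end{proof}

\begin{rem}
Let $\rho$ be the regular representation of $C_2$. The restriction $\bar{u}$ of $\bar{y}$ to $\CP^1 = S^\rho$ is invertible, because its underlying class is. The class $\bar{u}^{-1}\bar{y}$ is then a Real orientation of $E$, as in \cite{HS}.
\end{rem}

\section{A retraction for the central subgroup}\label{sec:central}

Put $m = 2^h$ and $T = \CP^m/\RP^m$, with $C_2$ acting by conjugation.

\begin{thm}\label{thm:central}
The space $T$ is a free $C_2$-complex of width at most $2m-2$, and the $(E,C_2)$-module $E$ is a retract of $E \wedge T$.
\end{thm}

\begin{proof}
The fixed set of $\CP^m$ is $\RP^m$, so an equivariant triangulation \cite{Illman} makes $T$ a free $C_2$-complex of dimension $2m$. Since $\CP^m$ is simply connected and $\RP^m$ is connected, $\widetilde{H}_i(T) = 0$ for $i < 2$. This bounds the width.

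The classes $y, y^2, \ldots, y^m$ are a basis of $\widetilde{E}^*(\CP^m)$. The $E$-linear extensions of $\bar{y}, \bar{y}^2, \ldots, \bar{y}^m$ therefore give an equivalence of $(E,C_2)$-modules
\[E \wedge \CP^m \xrightarrow{\ \simeq\ } \prod_{i=1}^m E.\]
Let $b\colon E \to E \wedge \CP^m$ be the inclusion of the last factor. Nonequivariantly, pairing with $b$ extracts the coefficient of $y^m$.

Consider the based equivariant map
\[q\colon \CP^m \longrightarrow \CP^m, \qquad [z_0 : \cdots : z_m] \longmapsto [z_0^2 : \cdots : z_m^2].\]
It pulls $\mathcal{O}(1)$ back to $\mathcal{O}(2)$, so $q^* y = [2]_{\tG}(y)$. The degree of the composite
\begin{equation}\label{eq:composite}
E \xrightarrow{\ b\ } E \wedge \CP^m \xrightarrow{\ E \wedge q\ } E \wedge \CP^m \xrightarrow{\ \bar{y}\ } E
\end{equation}
is thus the coefficient of $y^{2^h}$ in $[2]_{\tG}(y)$. This is a unit because $\Gamma$ has height $h$.

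On the other hand, $q$ maps $\RP^m$ into the simplex $\Delta = \{[t_0 : \cdots : t_m] \mid t_i \geq 0\}$, and so induces an equivariant map $T \to \CP^m/\Delta$. As $\Delta$ is contractible, the quotient map $\CP^m \to \CP^m/\Delta$ is an equivalence of $C_2$-spectra. Hence $q$ factors through $T$, and \eqref{eq:composite} factors through $E \wedge T$.
\end{proof}

\section{The norm and the transfer}\label{sec:norm}

Let $H \subset K \subset G$ be as in Definition~\ref{def:N}.

\begin{thm}\label{thm:retract}
There is a free $G$-complex $X$ of width at most $|H|(2^h-1)$ such that the $(E,G)$-module $E$ is a retract of $E \wedge X$.
\end{thm}

We first pass from $C_2$ to $H$, and then from $H$ to $G$.

\begin{lem}\label{lem:norm}
There is a free $H$-complex $Y$ of width at most $|H|(2^h-1)$ such that the $(E,H)$-module $E$ is a retract of $E \wedge Y$.
\end{lem}

\begin{proof}
If $H$ is trivial, take $Y = S^0$. Otherwise $H$ contains $C_2$, and we take $Y = N_{C_2}^H T$. Applying the functor \eqref{eq:norm} to the retraction of Theorem~\ref{thm:central} shows that $E$ is a retract of $E \wedge Y$.

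As a space, $Y$ is the smash product of $|H|/2$ copies of $T$. So it has dimension $2^h|H|$, and its reduced homology vanishes below degree $|H|$. The group $H$ permutes the product cells of $Y$. The central element $\tau$ acts by conjugation on each factor, so it preserves no cell other than the base point. Since every nontrivial subgroup of $H$ contains $\tau$, the group $H$ permutes the other cells freely.
\end{proof}

\begin{lem}\label{lem:transfer}
The $(E,G)$-module $E$ is a retract of $G_+ \wedge_H E$.
\end{lem}

\begin{proof}
Let $z \in E_0$, with residue $\bar{z} \in k$. Applying \eqref{eq:norm} with $L$ trivial to multiplication by $z$ gives an endomorphism $\theta$ of the $(E,H)$-module $E$, of degree $c = \prod_{g \in H} g(z)$. Form its transfer
\[E \longrightarrow F_H(G_+, E) \simeq G_+ \wedge_H E \xrightarrow{\ G_+ \wedge_H \theta\ } G_+ \wedge_H E \longrightarrow E,\]
where the outer maps are the diagonal and the fold map. This has degree $\sum_{gH \in G/H} g(c)$. As $K$ is the kernel of the action of $G$ on $k$, the residue of this degree is
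\[[K:H] \cdot \Tr_{k/k^G}\big(\bar{z}^{\,|H|}\big).\]
The index $[K:H]$ is odd, the trace is surjective, and $\bar{z} \mapsto \bar{z}^{\,|H|}$ is a bijection of $k$. So the degree is a unit for a suitable $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $X = G_+ \wedge_H Y$. This is a free $G$-complex whose underlying space is a wedge of copies of $Y$, so it satisfies the same bound on the width. By Lemmas~\ref{lem:norm} and~\ref{lem:transfer}, $E$ is a retract of $G_+ \wedge_H (E \wedge Y) \simeq E \wedge X$.
\end{proof}

\section{Horizontal vanishing lines}\label{sec:vanishing}

\begin{thm}\label{thm:vanishing}
Let $G \subset \Gh$ be finite, and let $M$ be an $(E,G)$-module. The homotopy fixed point spectral sequence for $M$ has a strong horizontal vanishing line of filtration $N_{h,G}$.
\end{thm}

Theorem~\ref{thm:A} is the case $M = S^{-V} \wedge E$, for $V \in RO(G)$. The proof rests on a dimension count for the complexes $W_s = EG_+/EG_+^{(s-1)}$.

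\begin{lem}\label{lem:null}
Let $X$ be a free $G$-complex of width at most $N-1$. For $s \geq 0$, every map of $G$-spectra $X \wedge W_s \to X \wedge W_{s+N}$ is null.
\end{lem}

\begin{proof}
Since $EG$ is contractible, the reduced homology of $W_s$ is free abelian and concentrated in degree $s$. So the underlying spectrum of $W_s$ is a wedge of $s$-spheres.

Choose $a$ as in Definition~\ref{def:width}. The underlying homotopy groups of the spectrum $B = X \wedge W_{s+N}$ vanish below degree $a+s+N$. The cells of $X$ are of the form $G_+ \wedge S^i$ with $i < a+N$, and for each of them
\[[G_+ \wedge S^i \wedge W_s, B]^G = [S^i \wedge W_s, B] = \prod \pi_{i+s}B = 0.\]
Induction over the cells of $X$ gives $[X \wedge W_s, B]^G = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $N = N_{h,G}$, let $X$ be as in Theorem~\ref{thm:retract}, and let $\omega\colon W_s \to W_{s+N}$ be the quotient map, where $s \geq 0$. The map of $(E,G)$-modules $E \wedge \omega$ is a retract of $E \wedge X \wedge \omega$, so it is null by Lemma~\ref{lem:null}. Now $F(W_s,M)^{hG}$ is the spectrum of $(E,G)$-module maps from $E \wedge W_s$ to $M$. Therefore
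\[\alpha^N\colon D^{s+N} \longrightarrow D^s \quad \text{is zero for all } s \geq 0.\]

For $r > N$ and $s \geq 0$, the numerator of \eqref{eq:Er} is thus $\ker\gamma = \beta(D^s)$. It does not depend on $r$, so $d_r = 0$ for $r > N$. If in addition $s \geq N$, then $\alpha^{r-1}$ vanishes on $D^s$, and the denominator is also $\beta(D^s)$. Hence $\E_{N+1}^s = 0$ for $s \geq N$.
\end{proof}

\end{document}
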